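# Three-fold topological minimal self-joinings exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 King constructed a homeomorphism with 2-fold topological minimal self-joinings and proved that 4-fold is impossible. We settle the remaining case: 3-fold is possible. More strongly, for every $d\ge1$, every free ergodic $\mathbb Z^d$-action of entropy zero has a uniquely ergodic binary subshift model with 3-fold topological minimal self-joinings. In the other direction, every positive-entropy action of a countably infinite amenable group has a non-recurrent pair.

## 1. Introduction

An infinite minimal action of $\mathbb Z^d$ on a compact metric space $X$ has **$k$-fold topological minimal self-joinings** (TMSJ) if every $k$-tuple of points from pairwise distinct orbits has a dense orbit in $X^k$ under the diagonal action. The notion is due to del Junco [dJ]. Order $k$ implies all lower orders, and systems of order 2 are called *doubly minimal*.

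A point $z$ of a $G$-system is **recurrent** if every neighbourhood of $z$ contains $gz$ for infinitely many $g\in G$.

### Previous results

- King [Kin] constructed a $\mathbb Z$-subshift of order 2. He showed that order 2 does not imply order 3, and that no $\mathbb Z$-system has order 4.
- Weiss [W] proved that an aperiodic ergodic $\mathbb Z$-system has a doubly minimal model if and only if its entropy is zero.
- Hochman [H], answering a question of Weiss, proved that every $\mathbb Z$-system of positive entropy has a non-recurrent pair.
- Bitar, Donoso and Petite [BDP] constructed a $\mathbb Z^d$-subshift of order 2. They showed that doubly minimal $\mathbb Z^d$-systems have entropy zero and that no $\mathbb Z^d$-system has order $2d+2$.
- By contrast, all orders occur for flows and for infinite direct sums of finite abelian groups [KKL].

To my knowledge, the existence of a homeomorphism of order 3 has been open since King's paper, and no $\mathbb Z^d$-system of order 3 was known for any $d$.

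### New results

**Theorem 1.** *Let $d\ge1$, and let $(\Omega,\mu,T)$ be a free ergodic measure-preserving $\mathbb Z^d$-action of entropy zero on a standard probability space. There is a free, minimal, topologically mixing, uniquely ergodic subshift $X\subset\{0,1\}^{\mathbb Z^d}$ with 3-fold TMSJ which, with its invariant measure, is isomorphic to $(\Omega,\mu,T)$.*

Applying this to an irrational rotation and using King's upper bound gives the complete answer for $\mathbb Z$.

**Corollary 2.** *A homeomorphism with $k$-fold TMSJ exists if and only if $k\le3$.*

We also extend Hochman's theorem from $\mathbb Z$ to all amenable groups.

**Theorem 3.** *If a countably infinite amenable group acts continuously on a compact metric space $X$ with positive topological entropy, then some point of $X\times X$ is not recurrent.*

**Corollary 4.** *For a free ergodic $\mathbb Z^d$-action the following are equivalent: (i) its entropy is zero; (ii) it has a model with 3-fold TMSJ; (iii) it has a model in which every pair is recurrent.*

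Indeed, (i)⇒(ii) is Theorem 1, and (iii)⇒(i) follows from Theorem 3 and the variational principle. For (ii)⇒(iii), an infinite minimal system has no isolated points, so pairs with dense orbit are recurrent. A pair $(x,T^vx)$ is recurrent because $x$ is.

For $d\ge2$ we do not decide the orders $4,\dots,2d+1$.

### Method

Hochman's idea is to split time into two interleaved tracks. Positive entropy makes the tracks almost independent. Two points can therefore agree on one track in the past and on the other in the future, while disagreeing in between. King's obstruction is a similar transfer of agreement, from a pair $(x_1,x_2)$ in the past to a pair $(x_3,x_4)$ in the future.

Theorem 3 uses Hochman's two-track entropy inequality directly. The construction for Theorem 1 loosely resembles the two-track decomposition, with the dependence reversed: entropy zero leaves room to copy one track into the other, and this blocks the transfer.

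We cut each large tile into a *body* and a *register*, and the register records everything near the tile. A random code ensures that, in a triple whose orbit is not dense, near every place two of the points carry the same label. Find such a pair near the origin, move to its register, and find such a pair again. Two pairs out of three points must intersect. So the second pair shares a register, and hence agrees around the origin up to a bounded shift.

The supporting tools are classical: Voronoi tilings by markers, random coding, and successive approximation as in the Jewett–Krieger theorem. Section 4 also uses conditionally independent pairs, as in [BHR].

## 2. Reduction of Theorem 1 to an inductive step

Write $|\cdot|$ for the Euclidean norm, $B(c,r)=\{p\in\mathbb Z^d:|p-c|\le r\}$, and $F_k=[-k,k]^d\cap\mathbb Z^d$. For $D\subset\mathbb Z^d$ put $D^{(r)}=\{p:B(p,r)\subset D\}$.

The shift is $(\sigma^vx)(p)=x(p+v)$, and $\mathcal L_D(X)$ is the set of restrictions to $D$ of points of $X$. We say that $x$ *shows* a pattern $w$ on $F$ *at* $p$ if $\sigma^px|_F=w$.

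### Flexible subshifts

Call a nonempty subshift $X$ **flexible** if it is a strongly irreducible shift of finite type. This means that for some $g\ge1$:

- $X$ is defined by forbidden patterns of diameter at most $g$;
- for any $x_1,x_2\in X$ and any sets $E_1,E_2$ at distance greater than $g$, some $x\in X$ equals $x_i$ on $E_i$ for $i=1,2$.

Flexibility is a conjugacy invariant. We use two consequences.

**Gluing.** By induction and compactness, the second property holds for countably many sets at mutual distances greater than $g$.

**Replacement.** Let $D$ be finite, $u\in\mathcal L_D(X)$ and $w\in\mathcal L_{D^{(2g)}}(X)$. There is a pattern $u*w\in\mathcal L_D(X)$ equal to $u$ on $D\setminus D^{(g)}$ and to $w$ on $D^{(2g)}$. Fix these choices compatibly with translation. To *write $w$ into $D$* in a point $x$ means to replace $x|_D$ by $(x|_D)*w$.

Writing simultaneously into pairwise disjoint sets $D_i$ produces a point of $X$. Indeed, a set of diameter at most $g$ either misses every $D_i^{(g)}$ or lies in a single $D_i$.

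### Tests

A **test** is a pair $\tau=(W,K)$, where $W$ is a nonempty set of binary patterns on some $F_k$ and $K\ge0$.

A triple $(x_1,x_2,x_3)$ **passes** $\tau$ if for every $(w_1,w_2,w_3)\in W^3$ there is a site at which each $x_i$ shows $w_i$. Otherwise it **fails** $\tau$.

A subshift is **$\tau$-mixing** if, for all $w_1,w_2,w_3\in W$ and all sites $v_1,v_2,v_3$ at mutual distances greater than $K$, one of its points shows $w_i$ at $v_i$ for each $i$. The same then holds for one or two sites.

The **basic test** is $\tau_0=(\{0,1\}^{F_0},0)$.

**Proposition 5.** *Let $X\subset\{0,1\}^{\mathbb Z^d}$ be flexible and let $\varphi:\Omega\to X$ be measurable and equivariant. Let $\mathcal T\ni\tau_0$ be a finite set of tests such that $X$ is $\tau$-mixing for all $\tau\in\mathcal T$. Let $P$ be a finite partition of $\Omega$, let $n\ge1$, and let $\varepsilon>0$.*

*Then there are a flexible $X'\subset X$ and a measurable equivariant $\varphi':\Omega\to X'$ with the following properties.*

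*(a) $X'$ is $\tau$-mixing for all $\tau\in\mathcal T$.*

*(b) If $(x_1,x_2,x_3)\in (X')^3$ fails $(W,K)\in\mathcal T$, then $x_i=\sigma^vx_j$ on $F_n$ for some $i\ne j$ and some $|v|\le K$.*

*(c) $\mu\{\omega:\varphi'(\omega)(0)\ne\varphi(\omega)(0)\}<\varepsilon$.*

*(d) There is a continuous $f:X'\to P$ such that $f(\varphi'(\omega))$ is the atom $P(\omega)$ containing $\omega$, outside a set of measure less than $\varepsilon$.*

*(e) Any two invariant probability measures on $X'$ differ by less than $\varepsilon$ on every set depending only on the coordinates in $F_n$.*

The essential point is that the constants $K$ do not increase.

### Proof of Theorem 1 from Proposition 5

Fix finite partitions $P_1\le P_2\le\cdots$ generating the $\sigma$-algebra of $\Omega$. Let $X_0$ be the full shift and let $\varphi_0$ be constantly the zero configuration.

Suppose $X_{n-1}$, $\varphi_{n-1}$ and $\tau_0,\dots,\tau_{n-1}$ have been defined. Apply the proposition with these tests and with $P_n$, $n$, $\varepsilon_n$, to obtain $X_n,\varphi_n,f_n$. The function $f_n$ depends on a finite set $R_n$ of coordinates. Extend it to the full shift as a function of those coordinates. The errors are chosen inductively as
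$$\varepsilon_n=2^{-n}/\max(1,|R_1|,\dots,|R_{n-1}|).$$
Finally put $\tau_n=(\mathcal L_{F_n}(X_n),K_n)$, with $K_n$ so large that $X_n$ is $\tau_n$-mixing. Such a $K_n$ exists by gluing.

Let $X=\bigcap_nX_n$. By (a) and compactness, $X$ is $\tau_k$-mixing for every $k$. In particular it is topologically mixing and both symbols occur in it. Thus it has no isolated points and is uncountable.

*Triples.* Suppose the orbit of $(x_1,x_2,x_3)$ is not dense in $X^3$. Then the triple fails some $\tau_k$. By (b), for every $n>k$ there are $i\ne j$ and $|v|\le K_k$ with $x_i=\sigma^vx_j$ on $F_n$. One choice of $(i,j,v)$ occurs for infinitely many $n$, so $x_i=\sigma^vx_j$.

Hence triples from distinct orbits have dense orbits. Every point belongs to such a triple, so $X$ is minimal and has 3-fold TMSJ. If $\sigma^v$ fixes a point, then by minimality it fixes all of $X$, and $\tau_0$-mixing forces $v=0$. So $X$ is free.

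*The measure.* By (e), $X$ is uniquely ergodic. By (c) and Borel–Cantelli, $\varphi_n$ converges almost everywhere to an equivariant map $\varphi:\Omega\to X$. The probability that $\varphi$ and $\varphi_n$ differ somewhere on $R_n$ is at most $\sum_{j>n}|R_n|\varepsilon_j\le2^{-n}$.

By (d), $f_n(\varphi(\omega))=P_n(\omega)$ outside a set of measure at most $2^{1-n}$. Therefore every $P_k$ is measurable with respect to $\varphi$ modulo null sets, and $\varphi$ is an isomorphism onto $(X,\varphi_*\mu)$. ∎

## 3. Proof of Proposition 5

### Step 0. Constants

Let $g$ be a flexibility constant for $X$, and let $\nu=\varphi_*\mu$. Fix $\eta\in(0,1/4)$, small in terms of $\varepsilon$ and $d$.

Call a site $p$ **irregular** for $x$ if, for some set $C$ depending only on the coordinates in $F_n$,
$$\Big|\frac1{|F_\ell|}\sum_{v\in F_\ell}1_C(\sigma^{p+v}x)-\nu(C)\Big|>\eta .$$
By the ergodic theorem we can fix $\ell$ so that $0$ is irregular with $\nu$-probability less than $\eta^2$. Irregularity of $p$ depends only on $x|_{p+F_{\ell+n}}$. Put $\delta=\eta/|F_{\ell+n}|$.

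Choose $k$ so that the patterns of all tests in $\mathcal T$ have domain inside $F_k$. A **cell** is a set $mv+\{0,\dots,m-1\}^d$ with $v\in\mathbb Z^d$. A site $p$ in a cell $Q$ is **deep** if $p+F_k\subset Q^{(2g)}$. Fix $m$ so that more than $3/4$ of the sites of a cell are deep.

The last parameter is a large integer $L$. All asymptotic notation refers to $L\to\infty$ with the preceding data fixed.

### Step 1. Tiles and zones

A **net** is a maximal set $M\subset\mathbb Z^d$ with mutual distances at least $L$. Every site is at distance less than $L$ from $M$. The **tile** with centre $c\in M$ consists of the sites whose nearest point of $M$ is $c$, with ties broken lexicographically. Write it as $c+D$, and call $D$ its **shape**. The following facts are elementary.

- $B(0,L/3)\subset D\subset B(0,L)$.
- A ball of radius $2L$ contains at most $5^d$ points of $M$. Hence at most $5^d$ tiles meet a ball of radius $L$.
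- The tile of $c$ is determined by $M\cap B(c,2L)$. Hence there are $L^{O(1)}$ shapes.
- For fixed $r$ we have $|D\setminus D^{(r)}|=O(L^{d-1})$ uniformly in $D$, since these sites lie within distance $r$ of boundedly many bisecting hyperplanes.

The **register** of the tile is $B(c,L/8)$, and its **body** is the rest of the tile. Registers and bodies are called **zones**. The centre of a zone means the centre of its tile.

**Lemma 6.** *There is $\gamma=\gamma(d)>0$ such that, for large $L$ and any three nets, every ball $B(q,L/20)$ contains a ball $B(p,\gamma L)$ lying in a single zone of each net.*

*Proof.* Inside $B(q,L/20)$, the zones of the three nets are separated by $O_d(1)$ hyperplanes and spheres of radius $L/8$. At most $O_d(\gamma L^d)$ sites of $B(q,L/40)$ are within $\gamma L$ of these surfaces. For small $\gamma<1/40$, some site $p\in B(q,L/40)$ is not. ∎

### Step 2. Names

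Consider the finite-valued process $\xi(\omega)(p)=(\varphi(\omega)(p),P(T^p\omega))$. It has entropy zero, so $H(\xi|_{F_{3L}})=o(L^d)$.

Apply Markov's inequality to the information function of $\xi|_{F_{3L}}$ and to the number of irregular sites. For large $L$ this gives a set $\mathcal G$ of patterns of $\xi$ on $F_{3L}$, each of positive probability, such that:

- $|\mathcal G|=e^{o(L^d)}$;
- $\mu\{\xi|_{F_{3L}}\in\mathcal G\}>1-2\eta$;
- the binary component of each member of $\mathcal G$ has at most $\eta|F_{2L}|$ irregular sites in $F_{2L}$.

A pattern $(u,t)\in\mathcal L_D(X)\times P^D$ on a shape $D$ is **typical** if it occurs in a member of $\mathcal G$, on a translate of $D$ contained in $F_{2L}$. Every shape carries a typical pattern.

A **name** is a tuple $(D,u,t,s)$, where $(u,t)$ is a typical pattern on the shape $D$ and $s\in\{1,\dots,3\cdot5^d\}$ is a freely chosen **tag**. There are $e^{o(L^d)}$ names.

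### Step 3. An auxiliary shift and its labels

Let $Z$ consist of all $z=(M,(a_c)_{c\in M},y)$ such that:

- $M$ is a net and $y\in X$;
- each $a_c=(D,u,t,s)$ is a name, and $c+D$ is the tile of $c$;
- for this name, $\sigma^cy=u$ on $D^{(2g)}$.

Call $c+D^{(2g)}$ the **core** of the tile. By gluing on the cores, every net with every choice of names of the correct shapes occurs in $Z$.

Encode $z$ by placing at each site $p$ the symbol $(p-c,a_c,y(p))$, where $c$ is the centre of the tile containing $p$. All the conditions above can be checked within a bounded radius, so $Z$ is a shift of finite type.

*$Z$ is flexible.* Let $z_1,z_2\in Z$ have nets $M_1,M_2$, and let $E_1,E_2$ be more than $20L$ apart. Take the points of $M_i$ within $4L$ of $E_i$, for $i=1,2$, and extend their union to a net $M$. By maximality of $M_i$, the nets $M$ and $M_i$ agree within $3L$ of $E_i$.

Thus the tiles of $M_i$ meeting $E_i$ are tiles of $M$. Let $U_i$ be their union. Keep their names, and name all other tiles arbitrarily. The sets $U_1$, $U_2$ and the cores of the other tiles are at mutual distances greater than $g$. Gluing in $X$ gives a point of $Z$ equal to $z_i$ on $U_i\supset E_i$, as required.

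Give the two zones with centre $c$ the following **labels**:

- the body has label $(\mathrm{body},\,a_c)$;
- the register has label $(\mathrm{register},\,\sigma^cz|_{B(0,2L)})$.

Either label determines the name of the tile. A label $\lambda$ also determines the set $A_\lambda$ for which the zone is $c+A_\lambda$.

*There are $e^{o(L^d)}$ labels.* For body labels this was shown in Step 2. A register label is determined by the relative centres and names of the $O(1)$ tiles meeting $B(c,2L)$, together with the values of $y$ at the $O(L^{d-1})$ sites of these tiles outside their cores.

Two zones, possibly of different points of $Z$, are **$K$-matched** if they have the same label and their centres are at distance at most $K$.

### Step 4. A random code

A **slot** is a pair $(\lambda,Q)$, where $\lambda$ is a label and $Q\subset A_\lambda$ is a cell. Independently for each slot, declare it **active** with probability $\delta$. If it is active, assign it a uniformly random pattern from $\mathcal L_{Q^{(2g)}}(X)$.

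These choices define a sliding block code $\Theta:Z\to X$. To obtain $\Theta z$, start from the component $y$ of $z$. For every zone, with centre $c$ and label $\lambda$, and every active slot $(\lambda,Q)$, write the translate of the slot's pattern into $c+Q$. These sets $c+Q$ are pairwise disjoint. We call them the *active cells* of $z$.

**Lemma 7.** *For large $L$ the choices can be made so that both of the following hold.*

1. *Active cells occupy at most a $2\delta$ fraction of every tile of every $z\in Z$.*
2. *If $(\Theta z_1,\Theta z_2,\Theta z_3)$ fails $(W,K)\in\mathcal T$, then every ball of radius $L/20$ contains a site at which the zones of two of the $z_i$ are $K$-matched.*

*Proof.* Every label has at least a fixed positive multiple of $L^d$ slots. Chernoff's bound and a union bound over the $e^{o(L^d)}$ labels show that (1) holds with probability tending to 1.

For (2), fix the following data:

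- a test $(W,K)\in\mathcal T$ and patterns $w_1,w_2,w_3\in W$;
- labels $\lambda_i$ and centres $c_i$ with $B(0,\gamma L)\subset c_i+A_{\lambda_i}$ for $i=1,2,3$, such that $|c_i-c_j|>K$ whenever $i\neq j$ and $\lambda_i=\lambda_j$.

Since $|c_i|\le L$, there are $e^{o(L^d)}$ choices of data.

Call $q\in B(0,\gamma L/2)$ *usable* if all three sites $q-c_i$ are deep. This is an $m\mathbb Z^d$-periodic condition of density greater than $1/4$. So at least a fixed positive multiple of $L^d$ sites are usable.

For usable $q$, let $Q_i$ be the cell containing $q-c_i$. For large $L$ we have $c_i+Q_i\subset B(0,\gamma L)$, so $(\lambda_i,Q_i)$ is a slot. Let $\mathcal E_q$ be the event that, for each $i$, this slot is active and its pattern shows $w_i$ at $q-c_i$.

Some of the three slots may coincide. In that case the corresponding labels are equal, so the corresponding sites $q-c_i$ are more than $K$ apart. Since $X$ is $(W,K)$-mixing, one admissible pattern satisfies all the demands on that slot. In every case, therefore,
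$$\Pr(\mathcal E_q)\ge(\delta\,2^{-m^d})^3,$$
and this bound is independent of $L$.

Each slot is involved in at most $3m^d$ of the events $\mathcal E_q$. We can thus greedily select at least a $1/(9m^d)$ fraction of the events so that they involve pairwise disjoint sets of slots. The selected events are independent. Hence the probability that no $\mathcal E_q$ occurs is at most $e^{-\beta L^d}$, with $\beta>0$ independent of $L$ and of the data.

By a union bound, with probability tending to 1, some $\mathcal E_q$ occurs for every choice of data. Fix an outcome for which this and (1) hold.

Now suppose that a ball of radius $L/20$ contains no site at which two of $z_1,z_2,z_3$ have $K$-matched zones. Apply Lemma 6 and translate the resulting small ball to the origin. The three zones containing it, together with any $w_1,w_2,w_3\in W$, form a choice of data. If $\mathcal E_q$ occurs, then each $\Theta z_i$ shows $w_i$ at $q$. So the triple passes the test, which proves (2). ∎

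Put $X'=\Theta(Z)\subset X$.

### Step 5. The topological properties

**$\Theta$ is injective, so $X'$ is flexible.** Suppose $\Theta z_1=\Theta z_2$. Let $c$ be the centre of the tile of $z_1$ containing $0$. At most $2\cdot5^d$ tiles of $z_1$ and $z_2$ meet $B(c,L/20)$. Choose $z_3\in Z$ all of whose tiles carry a tag used by none of these.

The triple $(\Theta z_1,\Theta z_2,\Theta z_3)$ fails the basic test. By Lemma 7, two zones are $0$-matched at a site of $B(c,L/20)$. The tags exclude $z_3$. Hence $z_1$ and $z_2$ have registers at $c$ with the same label, and so $z_1(0)=z_2(0)$. By equivariance, $z_1=z_2$.

**Proof of (a).** Let $(W,K)\in\mathcal T$, and let $v_1,v_2,v_3$ be at mutual distances greater than $K$. In any net, at most $3\cdot5^d$ tiles meet $\bigcup_iB(v_i,L/20)$. Choose $z\in Z$ in which these tiles have distinct tags, and put $z_i=\sigma^{v_i}z$.

Suppose that zones of $z_i$ and $z_j$, $i\neq j$, meet $B(0,L/20)$ and have the same label. Then they come from the same tile of $z$, so their centres are at distance $|v_i-v_j|>K$. They are therefore not $K$-matched.

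By Lemma 7, $(\Theta z_1,\Theta z_2,\Theta z_3)$ passes the test. Thus, for any $w_1,w_2,w_3\in W$, some shift of $\Theta z$ shows $w_i$ at $v_i$ for each $i$.

**Proof of (b).** Suppose the points $x_i=\Theta z_i$ fail $(W,K)$. We apply Lemma 7(2) twice.

First apply it to $B(0,L/20)$. After renumbering, $z_1$ and $z_2$ have tiles meeting this ball whose centres satisfy $|c_1-c_2|\le K$.

Next apply it to $B(c_1,L/20)$. For large $L$, this ball lies in the register of $z_1$ at $c_1$ and in the register of $z_2$ at $c_2$. *Since there are only three points, the new matched pair $\{i,j\}$ contains an index $i\in\{1,2\}$.* The matched zone of $z_i$ is its register at $c_i$. So $z_j$ has a register with the same label at $c_i+v$, for some $|v|\le K$.

Put $z'=\sigma^vz_j$. Equality of the register labels says that
$$z_i=z'\quad\text{on }B(c_i,2L)\supset B(0,L/2).\tag{1}$$

We claim that each $p\in F_n$ lies in zones of $z_i$ and $z'$ with the same centre and the same label. The common symbol at $p$ determines the centre $c$, the name, and whether $p$ lies in the body or the register. This proves the claim if $p$ lies in the body.

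If $p$ lies in the register, then $|c|\le L/8+n\sqrt d$. For large $L$, the tile of $c$ then contains $B(c,L/3)\supset B(0,L/20)$. The tile of $c_i$ meets the latter ball, so $c=c_i$. The register labels at $c_i$ agree, and the claim follows.

The value $(\Theta z)(p)$ depends only on the centre and label of the zone containing $p$, and on the values of $y$ within distance $m\sqrt d$ of $p$. By (1) and the claim, $\Theta z_i=\Theta z'$ on $F_n$. That is, $x_i=\sigma^vx_j$ on $F_n$.

### Step 6. The measure-theoretic properties

We use the following observation, proved by averaging over large cubes. If a local property holds on at most an $\alpha$ fraction of each tile of each $z\in Z$, then it holds at $0$ with probability at most $\alpha$ under every invariant measure on $Z$.

A Borel graph of bounded degree has a Borel maximal independent set [KST]. Apply this to the graph joining $\omega$ to $T^v\omega$ for $0<|v|<L$. Since the action is free, the visit times to this set form a measurable equivariant net $M(\omega)$.

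Call a tile of $M(\omega)$ *good* if the pattern of $\xi(\omega)$ on it is typical. Define $\zeta(\omega)\in Z$ with net $M(\omega)$ as follows, starting from $y=\varphi(\omega)$.

- Give each good tile the name consisting of its shape, its $\xi$-pattern, and the tag 1.
- Give each other tile a fixed default name $(D,u,t,1)$ of its shape, and write the translate of $u|_{D^{(2g)}}$ into that tile.

The map $\zeta$ is measurable and equivariant. Put $\varphi'=\Theta\circ\zeta$.

The tile containing $0$ lies in $F_{2L}$, so it is good whenever $\xi|_{F_{3L}}\in\mathcal G$. It is therefore good with probability greater than $1-2\eta$.

**Proof of (c).** The symbol at $0$ changes only if its tile is not good or $0$ lies in an active cell. This has probability less than $2\eta+2\delta\le4\eta$.

**Proof of (d).** For $x\in X'$, let the tile of $\Theta^{-1}x$ containing $0$ have centre $c$ and name $(D,u,t,s)$. Set $f(x)=t(-c)$. Then $f$ is continuous, and $f(\varphi'(\omega))=P(\omega)$ whenever the tile containing $0$ is good.

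**Proof of (e).** Let $p$ be a site of a tile $c+D$ that is irregular for $\Theta z$. There are three possibilities for the window $p+F_{\ell+n}$.

- It is not contained in the core. This accounts for $o(|D|)$ sites.
- It is contained in the core and meets an active cell. This accounts for at most $2\delta|F_{\ell+n}||D|=2\eta|D|$ sites.
- It is contained in the core and meets no active cell. Then it displays part of the typical pattern in the tile's name. This accounts for at most $\eta|F_{2L}|=O_d(\eta)|D|$ sites.

Thus $0$ is irregular with probability $O_d(\eta)$ under every invariant measure $\nu'$ on $X'$. Integrating the average in Step 0 gives $|\nu'(C)-\nu(C)|=O_d(\eta)$ for every $C$ depending only on the coordinates in $F_n$.

For $\eta$ small enough in terms of $\varepsilon$ and $d$, these estimates give (c), (d) and (e). This proves Proposition 5, and with it Theorem 1. ∎

## 4. Proof of Theorem 3

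The notation of this section is independent of Sections 2 and 3. Let $G$ be the group and $\rho$ the metric on $X$. By the variational principle, fix an ergodic measure $\mu$ of positive entropy.

For a finite partition $P$ and a finite set $A\subset G$, write $P^A(x)=(P(ax))_{a\in A}$ and $\rho_A(x,y)=\max_{a\in A}\rho(ax,ay)$. "Sufficiently invariant" means that $|KA\setminus A|\le\epsilon|A|$ for a suitable finite $K\subset G$ and $\epsilon>0$. This condition passes to right translates and to disjoint unions.

We use three standard results.

- $H(P^A)/|A|\to h(P)$ as $A$ becomes more invariant [KL].
- The Shannon–McMillan theorem [Kie]: along a Følner sequence, the information function of $P^A$ divided by $|A|$ tends to $h(P)$ in probability.
- The tiling theorem [DHZ]: $G$ has a sequence of partitions, each into right translates of finitely many finite shapes, such that the shapes become arbitrarily invariant and every tile is a union of tiles of the preceding partition.

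### Step 1. Almost independent orbit segments are rarely close

Choose a finite partition $Q$ with $h(Q)=4\kappa>0$.

**Lemma 8.** *There is $\delta>0$ such that, for all sufficiently invariant $S$ and every random pair $(x,y)$ with both marginals equal to $\mu$,*
$$\Pr\big(\rho_S(x,y)\le2\delta\big)\le\frac1{100}+\frac{I(Q^S(x);Q^S(y))+\log2}{\kappa|S|},$$
*where $I$ denotes mutual information.*

*Proof.* Choose $0<\theta<1/300$ so small that Hamming balls of radius $2\theta|S|$ in $Q^S$ have at most $e^{\kappa|S|}$ elements. Choose compact subsets of the atoms of $Q$ whose union $C$ has measure greater than $1-\theta^2$. Let $2\delta$ be smaller than their mutual distances.

By Markov's inequality, with probability at least $1-\theta$ we have $sx\in C$ for all but at most $\theta|S|$ elements $s\in S$. The same holds for $y$. By Shannon–McMillan, with probability at least $1-\theta$ the name $Q^S(y)$ has measure at most $e^{-2\kappa|S|}$.

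Let $\mathcal W$ be the set of pairs of names at Hamming distance at most $2\theta|S|$ whose second member has measure at most $e^{-2\kappa|S|}$. Outside an event of probability at most $3\theta$, the inequality $\rho_S(x,y)\le2\delta$ puts the pair of names in $\mathcal W$.

The product of the marginals gives $\mathcal W$ mass at most $e^{-\kappa|S|}$. Data processing for relative entropy therefore gives $I(Q^S(x);Q^S(y))\ge\Pr(\mathcal W)\,\kappa|S|-\log2$. The lemma follows. ∎

Let $P$ be a finite partition refining $Q$, with atoms of diameter less than $\delta$. Put $h=h(P)$. Abbreviate $H(P^A)$ to $H(A)$, and use the same convention for conditional entropy and mutual information. Fix $0<\varepsilon<1/20$ with
$$(5+\log|P|)\,\varepsilon/\kappa\le1/100.$$
Fix $S$ satisfying Lemma 8, with $|S|\ge1/\varepsilon$ and $H(S)\le(h+\varepsilon)|S|$.

### Step 2. Two tracks

Make the following choices in order.

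*Small tiles.* Choose a tiling in the sequence so invariant that:

- every finite union $A$ of its tiles satisfies $\big|H(A)-h|A|\big|\le\varepsilon|A|$;
- in each tile, all but at most an $\varepsilon$ fraction of the elements $g$ are *inner*, meaning that $Sg$ lies in that tile.

Let $b$ be the largest size of a small tile.

*The window.* Choose a finite set $F$ so invariant that the small tiles meeting any translate $F\gamma$ have total size at most $2|F|$. Then at least $9/10$ of each $F\gamma$ is inner. Take $F$ also so large that
$$e\,(b|F|^2+1)(|F|+1)\,e^{-|F|/(50b)}\le1.\tag{2}$$

*Big tiles.* Choose a later tiling such that each tile $B$ satisfies $|S^{-1}B\setminus B|\le\varepsilon|B|$, and $F\gamma\subset B$ for all but at most an $\varepsilon$ fraction of $\gamma\in B$. Enumerate its tiles as $B_1,B_2,\dots$.

Given a red and blue colouring of the small tiles, let $R_i$ and $U_i$ be the red and blue parts of $B_i$. Following Hochman, we condition on one track in the past and the other in the future. Put
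$$E_i=\bigcup_{j<i}R_j\ \cup\ \bigcup_{j>i}U_j .$$

**Lemma 9.** *There is a colouring such that, whenever $F\gamma\cap B_i=\emptyset$, at least $|F|/3$ elements $g\in F\gamma$ satisfy $Sg\subset E_i$.*

*Proof.* Colour the small tiles independently and uniformly. Fix such $\gamma$ and $i$, and count the inner elements of $F\gamma$ whose small tile lies in $E_i$.

This count is a sum of independent variables, one for each small tile meeting $F\gamma$. Its mean is at least $0.45|F|$, and the squares of the ranges sum to at most $b|F|$. By Hoeffding's inequality, it is less than $|F|/3$ with probability at most $e^{-|F|/(50b)}$.

The count depends on $i$ only through which of the big tiles meeting $F\gamma$ precede $B_i$. There are at most $|F|+1$ possibilities. So the event that the count is too small for this $\gamma$ and some $i$ has probability at most $(|F|+1)e^{-|F|/(50b)}$.

This event depends only on the colours of the small tiles meeting $F\gamma$. It therefore shares variables with at most $b|F|^2$ other such events. By (2), the Lovász local lemma [AS] and compactness give a colouring avoiding all of them. ∎

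Fix such a colouring.

### Step 3. Hochman's inequality

Let $\Lambda=\bigcup_{i\in J}B_i$ with $J$ finite. All indices below range over $J$. Let $R$ and $U$ be the red and blue parts of $\Lambda$, and put $E_i'=E_i\cap\Lambda$. The chain rule and monotonicity give
$$H(B_i\mid E_i')\ge H\Big(R_i\,\Big|\,U\cup\bigcup_{j<i}R_j\Big)+H\Big(U_i\,\Big|\,R\cup\bigcup_{j>i}U_j\Big).$$
Both terms telescope when summed over $i$, so
$$\sum_iH(B_i\mid E_i')\ge H(R\mid U)+H(U\mid R)=2H(\Lambda)-H(U)-H(R)\ge(h-3\varepsilon)|\Lambda|.\tag{3}$$

Each element of $B_i$ lies in exactly $|S|$ of the sets $Sg$, $g\in S^{-1}B_i$. Shearer's inequality gives
$$|S|\,H(B_i\mid E_i')\le\sum_{g\in B_i}H(Sg\mid E_i')+\varepsilon|B_i||S|\log|P|.$$
Combining this with (3) and $H(Sg)=H(S)\le(h+\varepsilon)|S|$, we get
$$\sum_i\sum_{g\in B_i}I(Sg;E_i')\le(4+\log|P|)\,\varepsilon|S||\Lambda|.\tag{4}$$

Define a random pair $z_i=(x_i,y_i)$ by choosing an atom of $P^{E_i'}$ according to $\mu$, and then choosing two independent points from $\mu$ conditioned on that atom. Both marginals are $\mu$. By data processing,
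$$I\big(Q^S(gx_i);Q^S(gy_i)\big)\le I(Sg;E_i').$$

Let $\psi:X\times X\to[0,1]$ be continuous, equal to 1 where $\rho_S\le\delta$ and to 0 where $\rho_S\ge2\delta$. Lemma 8, inequality (4) and the choice of $\varepsilon$ give
$$\sum_i\sum_{g\in B_i}\mathbb E\,\psi(gz_i)\le|\Lambda|/50.\tag{5}$$
On the other hand, the atoms of $P$ have diameter less than $\delta$, so
$$\psi(gz_i)=1\quad\text{whenever }Sg\subset E_i'.\tag{6}$$

### Step 4. The non-recurrent pair

Define
$$f(z)=\frac1{|F|}\sum_{g\in F}\psi(gz),\qquad D=F^{-1}\bigcup_{i\ge1}B_iB_i^{-1}.$$
The function $f$ is continuous. The set $D$ is finite, because the big tiles have finitely many shapes.

Let $V\subset G$ be finite. Take $\Lambda$ to be a tile of a sufficiently late tiling, so that $SFV\gamma\subset\Lambda$ for at least $3/4$ of the elements $\gamma\in\Lambda$. At least half of the elements $\gamma\in\Lambda$ then satisfy both this condition and $F\gamma\subset B_i$, where $B_i$ is the big tile containing $\gamma$.

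By (5), the sum of $\mathbb E f(\gamma z_i)$ over these $\gamma$ is at most $|\Lambda|/50$. So for one such $\gamma\in B_i$ and some realization of $z_i$, the point $z_V=\gamma z_i$ satisfies $f(z_V)\le1/25$.

If $v\in V\setminus D$, then $Fv\gamma$ misses $B_i$ and $SFv\gamma\subset\Lambda$. Lemma 9 and (6) give $f(vz_V)\ge1/3$.

Let $V$ increase to $G$, and let $z$ be a limit point of the $z_V$. Then $f(z)\le1/25$, while $f(vz)\ge1/3$ for every $v\notin D$. The neighbourhood $\{f<1/3\}$ of $z$ therefore contains $vz$ for only finitely many $v$. So $z$ is not recurrent. ∎
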